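\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\QK}{\mathbb{K}}
\newcommand{\QL}{\mathbb{L}}
\newcommand{\QP}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
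\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}

\DeclareMathOperator{\Gauss}{Gauss}
\DeclareMathOperator{\Kac}{Kac}
\DeclareMathOperator{\RFD}{RFD}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Gaussian Parts and Free Quantum Groups]{The Structure of Gaussian Parts and Gaussianity of Free Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gaussian part of any compact matrix quantum group is topologically generated by a connected compact Lie group and the dual of a torsion-free nilpotent group of class at most $2$. Its Hopf *-algebra is therefore residually finite-dimensional, which strengthens the Kac property obtained by Franz, Freslon and Skalski. We then answer their questions on free quantum groups: $U_N^+$ is Gaussian if and only if $N\neq 2$, and $O_N^+$ is Gaussian if and only if $N\geqslant 4$. More generally, we compute the Gaussian part and the strongly connected component of all the universal quantum groups $U_F^+$ and $O_F^+$.
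\end{abstract}
\maketitle

\section{Introduction}

A Brownian motion on a compact Lie group explores exactly the connected component of the identity. Sch\"urmann's theory of L\'evy processes on *-bialgebras (\cite{Sch93}) provides a notion of Gaussian process on any compact quantum group $\QG$, and there the region explored is much harder to identify. For $SU_q(2)$, for instance, it is only a circle (\cite{SS98}). To study this phenomenon, Franz, Freslon and Skalski defined in \cite{FFS23} the \emph{Gaussian part} $\Gauss(\QG)$, the smallest quantum subgroup through which all Gaussian generating functionals factor, and called $\QG$ \emph{Gaussian} when $\Gauss(\QG)=\QG$. Their main theorem compares it with the strongly connected component of the identity and with the Kac part:
\begin{equation}\label{eq:FFS}
\Gauss(\QG)\subset\QG^{00}\subset\Kac(\QG).
\end{equation}
They also found two families of Gaussian quantum groups: the connected compact groups, and the duals of finitely generated torsion-free nilpotent groups of class at most $2$. For $U_N^+$ ($N\geqslant2$) and $O_N^+$ ($N\geqslant 4$) they showed that the Gaussian part belongs to neither family, and asked whether it is the whole quantum group. The Gaussian functionals on these quantum groups were later classified in \cite{FFS24}, building on \cite{DFKS18}, and the problem is recorded there as still open. We are thus led to two questions:
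\begin{itemize}
\item Are there sources of Gaussianity other than the two families above?
\item Are the free quantum groups Gaussian?
\end{itemize}

Our first result shows that for compact matrix quantum groups the two families account for everything, and so replaces the upper bounds \eqref{eq:FFS} by an equality. We write $\vee$ for topological generation, and $\RFD(\QG)$ for the largest quantum subgroup whose Hopf *-algebra is \emph{residually finite-dimensional}, that is, separated by its finite-dimensional *-representations. This subgroup is contained in $\Kac(\QG)$, in general strictly (see \cite{Sol05}, \cite{Chi15}, \cite{DFS21}).

\begin{thmx}\label{thm:A}
Let $\QG$ be a compact matrix quantum group and let $G^0$ be the identity component of its classical part. There is a finitely generated torsion-free nilpotent group $\Gamma$ of class at most $2$, with $\widehat\Gamma\subset\QG$, such that
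\begin{equation*}
\Gauss(\QG)=G^0\vee\widehat\Gamma .
\end{equation*}
Moreover $\Gauss(\QG)\subset\RFD(\QG)$, and $\Gauss(\QG)=\QG^{00}$ whenever $\Gauss(\QG)$ is classical. For an arbitrary compact quantum group $\QG$, the von Neumann algebra $L^\infty(\Gauss(\QG))$ is Connes embeddable.
\end{thmx}

The second question thereby becomes a problem of topological generation. The closest known result is due to Chirvasitu (\cite{Chi20}): $U_N^+$ is generated by $U_N$ and the dual of the free group $\F_N$, and $O_N^+$ by $O_N$ and the dual of $\Z_2^{\ast N}$. These group duals are not Gaussian. We show that, outside a few small values of $N$, the dual of the discrete Heisenberg group is already enough. Below, $Sp_N^+$ is the free symplectic quantum group with an $N$-dimensional fundamental representation.

\begin{thmx}\label{thm:B}
The Gaussian parts of the free quantum groups are as follows:
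\begin{itemize}
\item $U_N^+$ for $N\geqslant3$, $O_N^+$ for $N\geqslant4$ and $Sp_N^+$ for even $N\geqslant4$ are Gaussian. They are generated by the dual of the discrete Heisenberg group together with $U_N$, $SO_N$ and $Sp_N$ respectively;
\item $\Gauss(O_N^+)=(O_N^+)^{00}=SO_N$ for $N\leqslant 3$;
\item $U_2^+$ is not Gaussian. The algebra $\Pol(\Gauss(U_2^+))$ is the *-subalgebra of $\Pol(SU_2^{\Z})\rtimes\Z$ generated by the entries of $zv$, where $z$ implements the shift and $v$ is the fundamental representation of one copy of $SU_2$;
\item $\Gauss(U_F^+)=\Kac(U_F^+)$ if and only if $F^*F$ has no eigenvalue of multiplicity $2$ and at most one eigenvalue of multiplicity $1$.
\end{itemize}
\end{thmx}

In particular $O_N^+$ is strongly connected exactly when $N\geqslant 4$. Also, $U_2^+$ is not generated by $U_2$ and the dual of the Heisenberg group, which answers a further question of \cite{FFS23}. We in fact determine $\Gauss(\QG)$ and $\QG^{00}$ for all $\QG=U_F^+$ and $\QG=O_F^+$.

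The paper is arranged as follows. Section \ref{sec:prelim} fixes the notation and expresses the Gaussian part through the cube of the augmentation ideal. Section \ref{sec:structure} proves Theorem \ref{thm:A}, which combines Theorem \ref{thm:structure}, Corollary \ref{cor:RFD} and Proposition \ref{prop:classical}. In Section \ref{sec:flat} we study invariant vectors supported on lattice paths of zero area, and deduce a presentation of the Gaussian part of a large class of free products. Section \ref{sec:examples} is devoted to the free and universal quantum groups; Theorem \ref{thm:B} consists of Propositions \ref{prop:large} and \ref{prop:small} and Corollary \ref{cor:universal}.

\section{Gaussian functionals}\label{sec:prelim}

In this section we collect the facts that will be used later, and observe that positivity can be dropped from the definition of the Gaussian part of a compact matrix quantum group.

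\subsection{Notation and known results}

We refer to \cite{NT13} for the general theory. Let $\QG$ be a compact quantum group and $\A=\Pol(\QG)$ its Hopf *-algebra. We call $\QG$ a \emph{compact matrix quantum group} if $\A$ is finitely generated. Representations are finite-dimensional and unitary. Each representation $U$ yields a representation $\pi_U(f)=(\id\otimes f)(U)$ of the dual space $\A'$, which is an algebra for the convolution $\star$. We write $\QG_1\ast\QG_2$ for the quantum group with Hopf *-algebra $\Pol(\QG_1)\ast\Pol(\QG_2)$.

A quantum subgroup $\QH\subset\QG$ is given by a Hopf *-ideal $\I_\QH$. A functional \emph{factors through} $\QH$ if it vanishes on $\I_\QH$, and such functionals form a subalgebra of $\A'$. The smallest quantum subgroup containing $\QH_1$ and $\QH_2$ is denoted by $\QH_1\vee\QH_2$. Suppose that a family of representations is closed under conjugation and that its coefficients generate $\A$. If $\QH\subset\QL\subset\QG$ and if $\QH$ and $\QL$ have the same fixed vectors in all tensor products of members of the family, then $\QH=\QL$, because their Haar states agree on $\A$.

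Set $K_n=(\ker\varepsilon)^n$ and $K_\infty=\bigcap_nK_n$. Since $[a,b]=[a-\varepsilon(a),b-\varepsilon(b)]$, we have
\begin{equation}\label{eq:comm}
[\A,\A]\subset K_2,\qquad [\A,K_2]\subset K_3 .
\end{equation}
A \emph{Gaussian functional} is a hermitian $\phi\in\A'$ which vanishes on $\C1+K_3$ and satisfies $\phi(a^*a)\geqslant0$ for $a\in K_1$. Thus $\I_{\Gauss(\QG)}$ is the largest Hopf *-ideal annihilated by all Gaussian functionals. The quantum subgroup $\QG^{00}$ is defined by the Hopf *-ideal $K_\infty$, and $\QG$ is \emph{strongly connected} if $K_\infty=\{0\}$.

Besides \eqref{eq:FFS}, we take from \cite{FFS23} that $\Gauss(\QG)$ is Gaussian and contains every Gaussian quantum subgroup of $\QG$, and that the two families recalled in the introduction are Gaussian.

\subsection{The ideal $K_3$}

Let $\QG$ be a compact matrix quantum group. Its classical part $G$ is the compact Lie group of *-characters of $\A$. The Lie algebra $\fg$ of $G$ is the space of hermitian $\varepsilon$-derivations (the \emph{drifts} of \cite{FFS23}), with the convolution commutator as bracket, and $\fg_\C$ is the dual of $K_1/K_2$. Every $X\in\fg$ factors through $G^0$ and satisfies $X\circ S=-X$.

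Let $m$ be the multiplication of $\A$. If $\psi\in\A'$ vanishes on $\C1+K_3$, then $(a,b)\mapsto\psi(ab)$ is a bilinear form on $K_1/K_2$. There is therefore a unique $\partial\psi\in\fg_\C\otimes\fg_\C$ such that
\begin{equation}\label{eq:cobound}
\psi\circ m=\psi\otimes\varepsilon+\varepsilon\otimes\psi+\partial\psi .
\end{equation}
For example, if $X\in\fg$ then $X\star X$ is hermitian, vanishes on $\C1+K_3$, and $\partial(X\star X)=2X\otimes X$.

\begin{lemma}\label{lem:K3}
For a compact matrix quantum group $\QG$, the ideal $\I_{\Gauss(\QG)}$ is the largest Hopf *-ideal contained in $K_3$.
\end{lemma}

\begin{proof}
Let $(X_j)$ be a basis of $\fg$ and $L=\sum_jX_j\star X_j$. Then $L(a^*b)=2\sum_j\overline{X_j(a)}X_j(b)$ is a scalar product on the finite-dimensional space $K_1/K_2$. So if $\psi$ is hermitian and vanishes on $\C1+K_3$, both $cL$ and $\psi+cL$ are Gaussian for large $c>0$. It follows that the Gaussian functionals span the annihilator of $\C1+K_3$. As Hopf ideals lie in $K_1$, this proves the claim.
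\end{proof}

\begin{remark}
For a discrete group $\Gamma$, an element $g$ satisfies $g-1\in K_3$ exactly when a positive power of $g$ lies in $\gamma_3(\Gamma)=[[\Gamma,\Gamma],\Gamma]$ (\cite[Thm IV.1.5]{Pas79}). Together with Lemma \ref{lem:K3}, this gives another proof that the group duals mentioned above are Gaussian.
\end{remark}

We say that a Hopf *-algebra morphism is an \emph{isomorphism modulo $K_3$} if it induces a bijection between the quotients by the respective ideals $K_3$.

\begin{lemma}\label{lem:functorial}
Let $\iota:\Pol(\QG_1)\to\Pol(\QG_2)$ be a Hopf *-algebra morphism, where $\QG_1$ is a compact matrix quantum group.
\begin{enumerate}
\item We have $\iota(\I_{\Gauss(\QG_1)})\subset\I_{\Gauss(\QG_2)}$. In particular, if $\iota$ is injective and $\QG_2$ is Gaussian, then $\QG_1$ is Gaussian.
\item If $\QG_2$ is also a compact matrix quantum group and $\iota$ is an isomorphism modulo $K_3$, then $\Pol(\Gauss(\QG_1))$ is the image of $\Pol(\QG_1)$ in $\Pol(\Gauss(\QG_2))$.
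\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:K3}, the set $\iota(\I_{\Gauss(\QG_1)})$ generates a Hopf *-ideal contained in $K_3$, and all Gaussian functionals vanish on it. This gives (1). In case (2), $\iota^{-1}(\I_{\Gauss(\QG_2)})$ is a Hopf *-ideal contained in $\iota^{-1}(K_3)=K_3$, so it equals $\I_{\Gauss(\QG_1)}$.
\end{proof}

\section{The structure of the Gaussian part}\label{sec:structure}

In this section we prove Theorem \ref{thm:A}. We isolate the non-classical component of a Gaussian functional, conjugate it into a maximal torus, and then diagonalise it. Unless stated otherwise, $\QG$ is a compact matrix quantum group and $T$ is a maximal torus of $G^0$, with Lie algebra $\ft$.

\subsection{Area functionals}

We view $\Lambda^2\fg$ inside $\fg\otimes\fg$ through $X\wedge Y=X\otimes Y-Y\otimes X$, and denote by $\fk$ the kernel of the bracket $\Lambda^2\fg\to\fg$.

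\begin{definition}
An \emph{area functional} is a hermitian functional $\psi$ vanishing on $\C1+K_3$ such that $\partial\psi=ir_\psi$ for some $r_\psi\in\Lambda^2\fg$. We denote by $\fa$ the real vector space of area functionals and set $\fr=\{r_\psi\mid\psi\in\fa\}$.
\end{definition}

The group $G^0$ acts on $\fa$ by $\psi\mapsto g\star\psi\star g^{-1}$, and we obtain an exact sequence of finite-dimensional $G^0$-modules
\begin{equation}\label{eq:exact}
0\longrightarrow\fg\longrightarrow\fa\longrightarrow\fr\longrightarrow0 .
\end{equation}
Let $\phi$ be any hermitian functional vanishing on $\C1+K_3$. For self-adjoint $a,b\in K_1$ we have $\phi(ba)=\overline{\phi(ab)}$, so the real part of $\partial\phi$ is symmetric and its imaginary part is antisymmetric. Hence
\begin{equation}\label{eq:decomp}
\phi\in\fa+\mathrm{Span}_\R\{X\star X\mid X\in\fg\},
\end{equation}
and consequently
\begin{equation}\label{eq:dim}
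\dim\A/K_3=1+\dim\fg+\dim\mathrm{Sym}^2\fg+\dim\fr .
\end{equation}

For $U_N^+$, the first assertion of the next lemma is the condition on Gaussian cocycles found in \cite{DFKS18} and used in \cite{FFS24}.

\begin{lemma}\label{lem:bracket}
We have $\fr\subset\fk$. Moreover, $\pi_U(\psi)$ is skew-adjoint for every $\psi\in\fa$ and every representation $U$.
\end{lemma}

\begin{proof}
Let $Z\in\fg$ be the image of $r_\psi$ under the bracket. Applying $\psi$ to $a_{(1)}S(a_{(2)})=\varepsilon(a)1$ and using \eqref{eq:cobound} gives $\psi+\psi\circ S=iZ$. Since $Z\circ S=-Z$, we get $\psi\circ(S^2-\id)=-2iZ$ and then $\psi\circ(S^2-\id)^2=0$. But $S^2$ is diagonalisable on $\A$, so $Z=0$ and $\psi\circ S=-\psi$. Finally $\overline{\psi(u_{lj})}=\psi(u_{lj}^*)=\psi(S(u_{jl}))=-\psi(u_{jl})$.
\end{proof}

We now use a theorem of Kostant (\cite{Kos65}). If $\fg$ is simple with highest root $\theta$, then $\fk_\C$ is multiplicity free, and its highest weights are the $2\theta-\alpha$, where $\alpha$ runs over the simple roots such that $\theta-\alpha$ is a root. There is no such $\alpha$ in rank one. In type $A_n$ with $n\geqslant2$ there are two, and they give mutually dual modules. In all other types there is exactly one. The real module $\fk$ is therefore zero in rank one, and otherwise it is irreducible (see also \cite{Wol68}), non-trivial and not isomorphic to $\fg$.

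\begin{lemma}\label{lem:torus}
Every $G^0$-submodule of $\fk$ is generated by its intersection with $\Lambda^2\ft$.
\end{lemma}

\begin{proof}
Write $\fg=\fz\oplus\bigoplus_j\fg_j$, with $\fz$ the centre and the $\fg_j$ simple. Let $\ft_j=\ft\cap\fg_j$ and $\fk_j=\fk\cap\Lambda^2\fg_j$. Then
\begin{equation*}
\fk=\Lambda^2\fz\oplus\bigoplus_j(\fz\wedge\fg_j)\oplus\bigoplus_{j<l}(\fg_j\wedge\fg_l)\oplus\bigoplus_j\fk_j .
\end{equation*}
No two summands have a common irreducible constituent, so it suffices to treat a submodule of one of them. The first summand lies in $\Lambda^2\ft$. As $\fg_j$ is absolutely irreducible, a submodule of $\fz\wedge\fg_j$ has the form $\fz'\wedge\fg_j$ for a subspace $\fz'\subset\fz$, and it is generated by $\fz'\wedge\ft_j$. The remaining non-zero summands are irreducible, and they contain $\ft_j\wedge\ft_l\neq0$ and $\Lambda^2\ft_j\neq0$ respectively.
\end{proof}

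\subsection{The nilpotent group}

Let $\fa_T$ be the space of $T$-invariant $\psi\in\fa$ such that $r_\psi\in\Lambda^2\ft$. Then $\fa_T\cap\fg=\ft$, and averaging over $T$ shows that $\fa_T$ maps onto $\fr\cap\Lambda^2\ft$. By \eqref{eq:exact} and Lemmas \ref{lem:bracket} and \ref{lem:torus},
\begin{equation}\label{eq:span}
\fa=\fg+\mathrm{Span}_\R\{g\star\psi\star g^{-1}\mid g\in G^0,\ \psi\in\fa_T\}.
\end{equation}

\begin{lemma}\label{lem:commute}
The elements of $\fa_T$ commute with each other for the convolution product.
\end{lemma}

\begin{proof}
Let $\psi,\chi\in\fa_T$ and $Z=\psi\star\chi-\chi\star\psi$. By $T$-invariance, $\psi$ and $\chi$ commute with $\ft$. The map $f\mapsto f\circ m$ is a homomorphism of convolution algebras, and $r_\psi,r_\chi\in\ft\otimes\ft$, so \eqref{eq:cobound} gives $Z\circ m=Z\otimes\varepsilon+\varepsilon\otimes Z$. As $Z$ is also hermitian and $T$-invariant, it belongs to $\ft$. In particular it commutes with $\psi$, so for every representation $U$,
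\begin{equation*}
\Tr\big(\pi_U(Z)^2\big)=\Tr\big([\pi_U(\psi),\pi_U(Z)\pi_U(\chi)]\big)=0 .
\end{equation*}
Since $\pi_U(Z)$ is skew-adjoint, it vanishes. Hence $Z=0$.
\end{proof}

\begin{theorem}\label{thm:structure}
There is a finitely generated torsion-free nilpotent group $\Gamma$ of class at most $2$ such that $\widehat\Gamma\subset\QG$ and $\Gauss(\QG)=G^0\vee\widehat\Gamma$. In particular, $\QG$ is Gaussian if and only if it is generated by a connected compact Lie group and the dual of such a group.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the real dual of $\fa_T$. For $\gamma,\delta\in\mathcal N$ define $\omega(\gamma,\delta)\in\mathcal N$ by $\omega(\gamma,\delta)(\psi)=(\gamma\otimes\delta)(r_\psi)$. The map $\omega$ is bilinear and alternating, it depends only on the restrictions of its arguments to $\ft$, and its values vanish on $\ft$. Therefore
\begin{equation*}
\gamma\cdot\delta=\gamma+\delta-\omega(\gamma,\delta)
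\end{equation*}
is a group law on $\mathcal N$ for which all commutators are central. The $n$-th power of $\gamma$ is $n\gamma$, so $\mathcal N$ is torsion-free.

Let $U$ be a representation. By Lemmas \ref{lem:bracket} and \ref{lem:commute}, the operators $\pi_U(\psi)$, $\psi\in\fa_T$, are skew-adjoint and commute. For $\gamma\in\mathcal N$, let $p^U_\gamma$ be the orthogonal projection onto the subspace where each $\psi$ acts by $i\gamma(\psi)$. These projections are compatible with intertwiners, so there is a unique linear map $q:\A\to\C[\mathcal N]$ such that
\begin{equation*}
(\id\otimes q)(U)=\sum_\gamma p_\gamma^U\otimes\gamma\qquad\text{for all }U .
\end{equation*}
The right-hand side is a unitary representation of $\widehat{\mathcal N}$, so $q$ is a morphism of coalgebras. It is unital because $\psi(1)=0$. By \eqref{eq:cobound}, $\pi_{U\otimes W}(\psi)$ acts on the range of $p^U_\gamma\otimes p^W_\delta$ by the scalar
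\begin{equation*}
i\gamma(\psi)+i\delta(\psi)-i(\gamma\otimes\delta)(r_\psi)=i(\gamma\cdot\delta)(\psi),
\end{equation*}
so $q$ is multiplicative. It then intertwines the antipodes, and since it sends unitary representations to unitary ones, it preserves the involution. Its image is $\C[\Gamma]$, where $\Gamma$ is the subgroup of $\mathcal N$ generated by the finitely many $\gamma$ occurring in a fundamental representation. Thus $\widehat\Gamma\subset\QG$.

Set $\QH=G^0\vee\widehat\Gamma$. Both $G^0$ and $\widehat\Gamma$ are Gaussian, so $\QH\subset\Gauss(\QG)$. Conversely, each $\psi\in\fa_T$ is the composition of $q$ with the linear extension of $\gamma\mapsto i\gamma(\psi)$. The algebra of functionals factoring through $\QH$ therefore contains $G^0$, $\fg$ and $\fa_T$. By \eqref{eq:span} and \eqref{eq:decomp} it contains all Gaussian functionals, whence $\Gauss(\QG)\subset\QH$. The last assertion follows, since $\Gauss(\QG)$ contains all Gaussian quantum subgroups.
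\end{proof}

\subsection{Approximation properties and strong connectedness}

The idea of transporting approximation properties along topological generation comes from \cite{Chi15} and \cite{BCV17}. Let $\QH=\QH_1\vee\QH_2$, with quotient maps $q_1,q_2$, and set $h_j=h_{\QH_j}\circ q_j$. By \cite[Prop 3.5]{BCV17}, the Haar state $h_\QH$ is the pointwise limit of $(h_1\star h_2)^{\star n}$. By \cite[Thm 3.6]{BCV17}, if $\QH$ is of Kac type and both $L^\infty(\QH_j)$ are Connes embeddable, then so is $L^\infty(\QH)$.

\begin{corollary}\label{cor:RFD}
If $\QG$ is a compact matrix quantum group, then $\Pol(\Gauss(\QG))$ is residually finite-dimensional. If $\QG$ is any compact quantum group, then $L^\infty(\Gauss(\QG))$ is Connes embeddable, in the sense that its finite self-adjoint families have matricial microstates for the Haar trace.
\end{corollary}

\begin{proof}
Let $\QH=\Gauss(\QG)$. In the matrix case, apply the above to $\QH_1=G^0$ and $\QH_2=\widehat\Gamma$. Finitely generated nilpotent groups are residually finite, so the algebras $(\Pol(G^0)\otimes\C[\Gamma])^{\otimes n}$ are residually finite-dimensional. Suppose that $a\in\Pol(\QH)$ is annihilated by all finite-dimensional *-representations. Then for each $n$ it is annihilated by the iterated coproduct followed by $(q_1\otimes q_2)^{\otimes n}$. This gives $(h_1\star h_2)^{\star n}(a^*a)=0$, hence $h_\QH(a^*a)=0$ and $a=0$. Moreover $L^\infty(G^0)$ and $L^\infty(\widehat\Gamma)$ are amenable, so $L^\infty(\QH)$ is Connes embeddable.

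In general, $\Pol(\QH)$ is the directed union of its finitely generated Hopf *-subalgebras. These define Gaussian compact matrix quantum groups by Lemma \ref{lem:functorial}, and their Haar states are the restrictions of $h_\QH$. Connes embeddability passes to the weak closure of such a union.
\end{proof}

The space $\fr$ also detects when the strongly connected component is classical.

\begin{proposition}\label{prop:classical}
The following conditions are equivalent, and they hold if $G^0$ has rank at most one:
\begin{enumerate}
\item $\fr=0$;
\item $\QG^{00}=\Gauss(\QG)=G^0$;
\item $\Gauss(\QG)$ is classical.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1) and let $d=\dim\fg$. By \eqref{eq:decomp}, all functionals vanishing on $K_3$ are traces, so $[K_1,K_1]\subset K_3$. The graded algebra $\bigoplus_{n\geqslant0}K_n/K_{n+1}$, where $K_0=\A$, is then generated by $d$ commuting elements of degree one. Hence $\dim\A/K_{n+1}\leqslant\binom{n+d}{d}$. On the other hand, the ordered monomials of degree at most $n$ in a basis of $\fg$ vanish on $K_{n+1}+\I_{G^0}$. There are $\binom{n+d}{d}$ of them, and they are linearly independent on $\Pol(G^0)$ by the Poincar\'e--Birkhoff--Witt theorem. So $\I_{G^0}\subset K_{n+1}$ for all $n$, that is, $\QG^{00}\subset G^0$. Since $G^0\subset\Gauss(\QG)\subset\QG^{00}$, we obtain (2), which implies (3).

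If (3) holds, every $\psi\in\fa$ factors through a classical group by Lemma \ref{lem:K3}. It is therefore a trace, and $r_\psi=0$. Finally, in rank at most one $\Lambda^2\ft=0$, so $\fr=0$ by Lemmas \ref{lem:bracket} and \ref{lem:torus}.
\end{proof}

\section{Invariant vectors and paths of zero area}\label{sec:flat}

Theorem \ref{thm:structure} suggests studying the vectors fixed both by a connected group and by the dual of a nilpotent group of class $2$. In this section we prove a general lemma on such vectors, and apply it to compute Gaussian parts of free products.

\subsection{Flat vectors}

Let $G^0$ be a connected compact Lie group with maximal torus $T$. We regard weights as elements of $\ft^*$, which we order lexicographically with respect to some basis; this determines the positive roots. Let $V_1,\ldots,V_n$ be representations of $G^0$, with weight spaces $V_j(\mu)$. A \emph{path} is a sequence $\bmu=(\mu_1,\ldots,\mu_n)$ in which $\mu_j$ is a weight of $V_j$. We think of the $\mu_j$ as successive steps in $\ft^*$, and define the \emph{midpoints} and the \emph{area} of $\bmu$ by
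\begin{equation*}
m_j=\mu_1+\cdots+\mu_{j-1}+\tfrac12\mu_j,\qquad \area(\bmu)=\sum_{i<j}\mu_i\wedge\mu_j\in\Lambda^2\ft^* .
\end{equation*}
A vector $\xi\in V_1\otimes\cdots\otimes V_n$ has components $\xi_{\bmu}\in V_1(\mu_1)\otimes\cdots\otimes V_n(\mu_n)$. Its \emph{support} is the set of paths with $\xi_{\bmu}\neq0$. If $\xi\neq0$, its \emph{leading path} is the lexicographically largest element of the support.

\begin{definition}
The vector $\xi$ is \emph{flat} if it is $G^0$-invariant and every path in its support has zero area.
\end{definition}

Leading terms of invariant vectors classically satisfy a ballot condition, as in the path model of \cite{Lit95}. The next lemma says that for a flat vector a condition of this kind holds separately on each line parallel to a root. For a positive root $\alpha$, we denote by $(e_\alpha,h_\alpha,f_\alpha)$ an associated $\mathfrak{sl}_2$-triple. We write $x^{(j)}$ for the action of $x\in\fg_\C$ on the $j$-th tensor factor.

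\begin{lemma}\label{lem:key}
Let $\xi\neq0$ be flat, with leading path $\bmu$ and midpoints $m_j$. Let $\alpha$ be a positive root, let $1\leqslant t\leqslant n$, and set $J=\{j\mid m_j-m_t\in\R\alpha\}$. If $e_\alpha^{(t)}\xi_{\bmu}\neq0$, then
\begin{equation}\label{eq:key}
\sum_{j\in J,\ j<t}\langle\mu_j,\alpha^\vee\rangle\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\alpha$ from the triple and denote its span by $\fs$. For a set $I$ of indices, put $x_I=\sum_{j\in I}x^{(j)}$. Let $\zeta$ be the sum of the components $\xi_{\bnu}$ such that $\nu_j\in\mu_j+\R\alpha$ for all $j$. It is the image of $\xi$ under a projection commuting with $\fs$, so it is $\fs$-invariant. We first show that
\begin{equation}\label{eq:line}
x_J\zeta=0\qquad\text{for all }x\in\fs .
\end{equation}
Choose $X\in\ker\alpha\subset\ft$ such that the numbers $c_j=m_j(X)$ satisfy $c_j=c_t$ exactly when $j\in J$. A path $\bnu$ in the support of $\zeta$ satisfies $\sum_j\nu_j=0$ and $\nu_j(X)=\mu_j(X)$ for all $j$. Evaluating its area on $X\otimes\alpha^\vee$ gives
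\begin{equation*}
0=\sum_j\Big(\sum_{i<j}\nu_i(X)-\sum_{i>j}\nu_i(X)\Big)\langle\nu_j,\alpha^\vee\rangle=2\sum_jc_j\langle\nu_j,\alpha^\vee\rangle .
\end{equation*}
Hence $\sum_jc_jh^{(j)}\zeta=0$. The annihilator of $\zeta$ in the Lie algebra $\fs^n=\fs\otimes\C^n$ is thus a subalgebra containing $\fs\otimes1$ and $h\otimes c$, where $c=(c_1,\ldots,c_n)$. As $\fs$ is simple, it contains $\fs\otimes c$, and then $\fs\otimes c^l$ for all $l\geqslant0$. The indicator function of $J$ is a polynomial in $c$, so \eqref{eq:line} follows.

Suppose now that the sum in \eqref{eq:key} is zero. Split $J$ into $J_-=\{j\in J\mid j<t\}$ and $J_+=\{j\in J\mid j\geqslant t\}$. Let $P$ be the projection onto the components whose path begins with $(\mu_1,\ldots,\mu_{t-1})$. Our assumption means that $Ph_{J_-}=0$. For $j<t$, the vector $Pf^{(j)}\zeta$ only involves components of $\zeta$ whose path begins with $(\mu_1,\ldots,\mu_{j-1},\mu_j+\alpha)$, and these vanish by maximality of $\bmu$. Since $P$ commutes with the operators $x_{J_+}$, we deduce from \eqref{eq:line} that
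\begin{equation*}
h_{J_+}P\zeta=f_{J_+}P\zeta=0 .
\end{equation*}
In a finite-dimensional $\mathfrak{sl}_2$-module this forces $e_{J_+}P\zeta=0$. Take the component of the last equation along $(\mu_1,\ldots,\mu_{t-1},\mu_t+\alpha,\mu_{t+1},\ldots,\mu_n)$. The terms $e^{(j)}$ with $j>t$ contribute nothing, again by maximality of $\bmu$. We are left with $e^{(t)}\xi_{\bmu}=0$, contrary to the hypothesis.
\end{proof}

\subsection{Free products}

For the rest of this section,
\begin{equation}\label{eq:free}
\QG=\widehat{\F}_k\ast\QK_1\ast\cdots\ast\QK_s ,
\end{equation}
where $k,s\geqslant0$ and each \emph{block} $\QK_b$ is one of $U_N^+$ with $N\geqslant3$, $O_N^+$ with $N\geqslant4$, or $Sp_N^+$ with $N\geqslant2$ even. The blocks equal to $Sp_2^+=SU_2$ are called \emph{small}. Here $G^0$ is the direct product of $\T^k$ and of the corresponding groups $U_N$, $SO_N$ or $Sp_N$. Let $d$ be its rank.

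A \emph{colour} is the fundamental representation of a block or, for a unitary block, its conjugate. For orthogonal and symplectic colours we set $\overline V=V$. The weights of the fundamental representation are $\epsilon_1,\ldots,\epsilon_N$ for a unitary block. For the other blocks they are $\pm\epsilon_1,\ldots,\pm\epsilon_{\lfloor N/2\rfloor}$, together with $0$ if $N$ is odd. All weight spaces are one-dimensional. For each colour $V$, the representation $V\otimes\overline V$ of $\QG$ has a fixed vector which, in bases of weight vectors, takes the form
\begin{equation}\label{eq:cup}
\sum_\mu c_\mu\,v_\mu\otimes v_{-\mu},\qquad\text{with all }c_\mu\neq0 .
\end{equation}

The $\epsilon_i$ of all the blocks and the weights of the $k$ generators of $\F_k$ form a basis of $\ft^*$. We order it so that $\epsilon_1>\epsilon_2>\cdots>0$ in each block. Attach a free generator $g_\mu$ of $\F_d$ to each basis vector $\mu$, and put $g_{-\mu}=g_\mu^{-1}$ and $g_0=1$. The diagonal matrices with entries $g_\mu$ are unitary and fix the vectors \eqref{eq:cup}, so they satisfy the defining relations of the blocks. This yields inclusions
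\begin{equation*}
\widehat\Gamma_d\subset\widehat\F_d\subset\QG,\qquad\text{where }\Gamma_d=\F_d/\gamma_3(\F_d).
\end{equation*}
The free nilpotent group $\Gamma_d$ is torsion-free, so $\widehat\Gamma_d$ is Gaussian. Note that $\Gamma_2$ is the discrete Heisenberg group.

\begin{theorem}\label{thm:free}
For $\QG$ as in \eqref{eq:free}, we have $\Gauss(\QG)=G^0\vee\widehat\Gamma_d$, and $\Pol(\Gauss(\QG))$ is the quotient of $\Pol(\QG)$ by the following relations:
\begin{itemize}
\item[(R1)] the elements of the commutator subgroup $[\F_k,\F_k]$ are central;
\item[(R2)] $\Pol(\QK_b)$ commutes with $g\Pol(\QK_b)g^{-1}$, for every small block $\QK_b$ and every $g\in\F_k$.
\end{itemize}
In particular, $\QG$ is Gaussian if $k=0$.
\end{theorem}

The proof rests on a description of leading paths. Fix a \emph{word} $V_1\otimes\cdots\otimes V_n$, in which each letter $V_j$ is a colour, a generator of $\F_k$ or the inverse of a generator. Let $C$ be the set of positions occupied by colours. For $j\in C$, let $w_j\in\F_k$ be the product of the letters from $\F_k$ which precede $j$. The \emph{level} $\ell_j\in\Z^k\subset\ft^*$ is the image of $w_j$ in the abelianisation. For any path and any $j\in C$,
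\begin{equation}\label{eq:mid}
m_j=\ell_j+\tfrac12\mu_j+\sum_{x\in C,\ x<j}\mu_x .
\end{equation}

\begin{definition}
A pairing $\pi$ of $C$ is \emph{admissible} if paired points have conjugate colours and equal levels, and if two pairs cross only when their four points carry the same small colour.
\end{definition}

Let $\xi_\pi$ be the vector obtained by placing \eqref{eq:cup} on each pair of $\pi$, and $1$ on the one-dimensional factors. Write $\lambda_V$ for the highest weight of a colour $V$, so that its lowest weight is $-\lambda_{\overline V}$. The leading path of $\xi_\pi$ is given by $\mu_i=\lambda_{V_i}$ and $\mu_j=-\mu_i$ for each pair $i<j$.

\begin{proposition}\label{prop:leading}
The leading path of a non-zero flat vector in $V_1\otimes\cdots\otimes V_n$ is the leading path of $\xi_\pi$ for some admissible pairing $\pi$.
\end{proposition}

\begin{proof}
The weight $\lambda_V$ is $-\epsilon_N$ for the conjugate colour of a unitary block, and $\epsilon_1$ otherwise. The weights $\lambda_V$ of the various colours are thus linearly independent; let $E$ be their real span. To each weight $\mu\neq\lambda_V$ of a colour $V$ we attach a positive root $\alpha$ of the same block, as follows.
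\begin{itemize}
\item[(a)] If $\mu$ is not the lowest weight, take $\alpha=\lambda_V-\mu$ when $\mu\neq0$, and $\alpha=\epsilon_2$ when $\mu=0$ (the block is then $O_N^+$ with $N\geqslant5$ odd). The line $\mu+\R\alpha$ meets $E$ only at $\lambda_V$, respectively only at $0$.
\item[(b)] If $\mu$ is the lowest weight and the block is not small, take $\alpha=\epsilon_1-\epsilon_2$ when $\mu=-\epsilon_1$, and $\alpha=\epsilon_2-\epsilon_N$ when $\mu=\epsilon_N$. The restrictions on $N$ ensure that $\alpha$ is a positive root outside $E$, so $\mu+\R\alpha$ meets $E$ only at $\mu=-\lambda_{\overline V}$.
\item[(c)] If the block is small, then $\mu=-\lambda_V$ and we take $\alpha=2\lambda_V$.
\end{itemize}
In each case $\mu+\alpha$ is a weight of $V$, so $e_\alpha$ is injective on the one-dimensional space $V(\mu)$.

Let $\bmu$ be the leading path of a flat vector. We read the points of $C$ from left to right and build a partial pairing of the points already read, with the following properties.
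\begin{itemize}
\item[(i)] If $i$ is unpaired or is the left end of a pair, then $\mu_i=\lambda_{V_i}$. For a pair $i<j$, we have $V_j=\overline{V_i}$, $\ell_j=\ell_i$ and $\mu_j=-\mu_i$.
\item[(ii)] Let $i<j$ be a pair, and let $x\in C$ lie strictly between $i$ and $j$ without being paired with another such point. Then $V_x=V_i$ and this colour is small.
\end{itemize}
Let $t$ be the next point and $V=V_t$. If $\mu_t=\lambda_V$, we leave $t$ unpaired. Otherwise, let $\alpha$ be the root attached to $\mu_t$, so that \eqref{eq:key} holds by Lemma \ref{lem:key}. Only the points from the block of $V$ contribute to that sum. For an existing pair $i<j$ from this block, \eqref{eq:mid} and (i) give
\begin{equation*}
m_j-m_i=\sum_{x\in C,\ i<x<j}\mu_x .
\end{equation*}
By (i) and (ii), this is zero if the block is not small, and lies in $\R\alpha$ if it is small. So $i$ and $j$ are both in $J$ or both outside $J$, and their contributions cancel. It follows that $J$ contains an unpaired point $y<t$ from the block of $V$.

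Let $y=y_0<y_1<\cdots<y_p$ be the unpaired points of $C$ in $[y,t)$, and put
\begin{equation*}
\sigma=\mu_{y_0}+2(\mu_{y_1}+\cdots+\mu_{y_p})\in E .
\end{equation*}
By (i), this is a non-zero combination of highest weights of colours, with non-negative integer coefficients. We compute $2(m_t-m_y)$ from \eqref{eq:mid}. The pairs contained in $(y,t)$ cancel. By (ii), a pair $i<y<j$ can exist only if $V$ is small, and then $\mu_j\in\R\alpha$. Therefore
\begin{equation*}
2(m_t-m_y)\in2(\ell_t-\ell_y)+\mu_t+\sigma+\R\alpha .
\end{equation*}
Since $y\in J$, we conclude that $\ell_t=\ell_y$ and $-\sigma\in(\mu_t+\R\alpha)\cap E$.

In case (a) this says that $-\sigma\in\{\lambda_V,0\}$, which is impossible. In case (b) it says that $\sigma=\lambda_{\overline V}$, so $p=0$ and $V_y=\overline V$. In case (c) it says that $\sigma\in\R\lambda_V$, so $y_0,\ldots,y_p$ all carry the small colour $V$. In the last two cases we pair $y$ with $t$. Property (i) is preserved, and so is (ii) for the old pairs. For the new pair, the points concerned by (ii) are $y_1,\ldots,y_p$ and the right ends of pairs $i<y<j$. We have just seen that such points exist only if $V$ is small, and that they then have colour $V$. This completes the inductive step.

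Once all points have been read, the equality $\sum_j\mu_j=0$ shows that the highest weights carried by the unpaired points add up to zero. So no point is unpaired. By (i) and (ii), the resulting pairing $\pi$ is admissible and $\bmu$ is the leading path of $\xi_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Each of the relations states that two Hopf *-subalgebras commute, so they generate a Hopf *-ideal $\I_\QL$. We check with \eqref{eq:comm} that it lies in $K_3$. If $c\in[\F_k,\F_k]$, then $c-1\in K_2$ and so $[\A,c]\subset K_3$. If $a,a'$ belong to the commutative algebra of a small block and $g\in\F_k$, then
\begin{equation*}
[a,ga'g^{-1}]=\big[a,[g,a']g^{-1}\big]\in K_3 .
\end{equation*}
Setting $\QH=G^0\vee\widehat\Gamma_d$, we therefore have $\QH\subset\Gauss(\QG)\subset\QL$. It remains to show that a non-zero $\QH$-fixed vector $\xi$ in a word $V_1\otimes\cdots\otimes V_n$ is $\QL$-fixed.

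As $\xi$ is fixed by $\widehat\Gamma_d$, each path in its support satisfies $g_{\mu_1}\cdots g_{\mu_n}=1$ in $\Gamma_d$. Equip $\ft^*\times\Lambda^2\ft^*$ with the group law $(\mu,x)(\nu,y)=(\mu+\nu,x+y+\mu\wedge\nu)$, for which commutators are central. The assignment $g_\mu\mapsto(\mu,0)$ extends to a homomorphism on $\Gamma_d$, which sends $g_{\mu_1}\cdots g_{\mu_n}$ to $(\sum_j\mu_j,\area(\bmu))$. Hence $\xi$ is flat. Applying instead the retraction $\Gamma_d\to\Gamma_k$, we see that the product of all the letters from $\F_k$ lies in $\gamma_3(\F_k)$. By (R1), this product equals $1$ in $\Pol(\QL)$.

As a representation of $\QL$, the word is thus equal to $\bigotimes_{j\in C}w_jV_jw_j^{-1}$. By (R1), each factor depends only on its colour and its level. We claim that in any such tensor product, $\xi_\pi$ is $\QL$-fixed for every admissible $\pi$. Take a pair $i<j$ of $\pi$ with $j-i$ minimal. Any point of $C$ between $i$ and $j$ belongs to a pair crossing this one. So if there are such points, they all carry the same small colour as $i$ and $j$. By (R2) the coefficients of the corresponding factors commute, so the flips which bring $j$ next to $i$ are intertwiners. After these flips, $\xi_\pi$ is obtained by inserting the fixed vector \eqref{eq:cup} into the vector of an admissible pairing with one pair fewer. The claim follows by induction.

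By Proposition \ref{prop:leading}, and because the weight spaces are one-dimensional, we can subtract from $\xi$ a multiple of some admissible $\xi_\pi$ so as to obtain either $0$ or an $\QH$-fixed vector with a smaller leading path. There are finitely many paths, so $\xi$ is a linear combination of such vectors $\xi_\pi$. It is therefore $\QL$-fixed.
\end{proof}

\section{Examples}\label{sec:examples}

We now specialise the preceding results, first to the free quantum groups of Kac type and then to all universal quantum groups.

\subsection{Free quantum groups}

We embed $\widehat\Gamma_2$ into $\widehat\Gamma_d$ by sending all generators but the first two to $1$.

\begin{proposition}\label{prop:large}
We have $U_N^+=U_N\vee\widehat\Gamma_2$ for $N\geqslant3$, $O_N^+=SO_N\vee\widehat\Gamma_2$ for $N\geqslant4$, and $Sp_N^+=Sp_N\vee\widehat\Gamma_2$ for even $N\geqslant4$. These quantum groups are Gaussian, hence strongly connected.
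\end{proposition}

\begin{proof}
Let $\xi$ be a vector in a word, fixed by $G^0$ and by $\widehat\Gamma_2$. The coefficient of $\epsilon_1\wedge\epsilon_2$ in the area vanishes on the support of $\xi$. This support is invariant under the Weyl group, which contains all permutations of the $\epsilon_i$, so $\xi$ is flat. Here admissible pairings are non-crossing, so the vectors $\xi_\pi$ are fixed by the whole quantum group. As at the end of the previous proof, Proposition \ref{prop:leading} shows that $\xi$ is a linear combination of them.
\end{proof}

\begin{remark}
The Hopf *-algebra of the quantum automorphism group of $(M_N(\C),\mathrm{tr})$ embeds into $\Pol(U_N^+)$ (\cite{Ban97}, \cite{Ban99}). By Lemma \ref{lem:functorial}, this quantum group is Gaussian for $N\geqslant3$. For $N=2$ it is $SO_3$, which is also Gaussian.
\end{remark}

The groups $U_1^+=\T$ and $Sp_2^+=SU_2$ are Gaussian, so only four cases remain. For $U_2^+$ we use Banica's morphism (\cite{Ban97})
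\begin{equation*}
\iota:\Pol(U_2^+)\to\Pol(\widehat\Z\ast SU_2),\qquad u_{ij}\mapsto zv_{ij},
\end{equation*}
where $z$ generates $\Z$ and $v$ is the fundamental representation of $SU_2$.

\begin{proposition}\label{prop:small}
For $N\leqslant3$ we have $\Gauss(O_N^+)=(O_N^+)^{00}=SO_N$. The morphism $\iota$ is an isomorphism modulo $K_3$, and $\Pol(\Gauss(U_2^+))$ is the *-subalgebra of $\Pol(SU_2^\Z)\rtimes\Z$ generated by the elements $zv_{ij}$. In particular,
\begin{equation*}
U_2\vee\widehat\Gamma_2\subset\Gauss(U_2^+)\neq U_2^+ .
\end{equation*}
\end{proposition}

\begin{proof}
The first statement is the case of rank at most one in Proposition \ref{prop:classical}.

On classical parts, $\iota$ induces the covering $\T\times SU_2\to U_2$. It is therefore bijective on $K_1/K_2$, and so surjective modulo $K_3$. For both quantum groups $\fg=\R\oplus\mathfrak{su}_2$, and $\fk=\R\wedge\mathfrak{su}_2$ is irreducible. The Gaussian part of $\widehat\Z\ast SU_2$ contains $\widehat\Gamma_2$, so by Proposition \ref{prop:classical} its space $\fr$ is non-zero, hence equal to $\fk$. For $U_2^+$ we have $\fr\subset\fk$ by Lemma \ref{lem:bracket}. By \eqref{eq:dim}, $\iota$ is thus an isomorphism modulo $K_3$.

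The algebra $\Pol(\widehat\Z\ast SU_2)$ is the crossed product by $\Z$ of the free product of the algebras $z^n\Pol(SU_2)z^{-n}$. Relation (R1) is empty, and (R2) makes these copies commute. Theorem \ref{thm:free} therefore gives $\Pol(\Gauss(\widehat\Z\ast SU_2))=\Pol(SU_2^\Z)\rtimes\Z$, and Lemma \ref{lem:functorial} yields the description of $\Gauss(U_2^+)$.

The images of $u_{11}u_{22}^*$ and $u_{11}^*u_{22}$ in the crossed product lie in $\Pol(SU_2^\Z)$, so they commute. Their images in $\C[\F_2]$ are $g_1g_2^{-1}$ and $g_1^{-1}g_2$, where $g_1,g_2$ are the free generators, and these do not commute. Hence $\Gauss(U_2^+)\neq U_2^+$.
\end{proof}

\begin{remark}
Crossed product models of this kind appear in the work of Banica and Bichon on half-liberation (\cite{BB17}). Closely related two-coloured pairings occur in the classification of Mang and Weber (\cite{MW}).
\end{remark}

\subsection{Universal quantum groups}

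Let $\QP$ be a finite free product of quantum groups $U_N^+$, $O_N^+$ and $Sp_N^+$, now of arbitrary sizes. Define $\QP'$ by making the following replacements among the factors:
\begin{equation*}
O_1^+\rightsquigarrow\{1\},\qquad O_2^+\rightsquigarrow\widehat\Z,\qquad O_3^+\rightsquigarrow SU_2,\qquad U_2^+\rightsquigarrow\widehat\Z\ast SU_2 .
\end{equation*}
As $U_1^+=\widehat\Z$, the quantum group $\QP'$ has the form \eqref{eq:free}, and Theorem \ref{thm:free} gives a presentation of its Gaussian part. There is a natural morphism $\Pol(\QP)\to\Pol(\QP')$. On the first three kinds of factors it is the restriction to $SO_N$, followed for $N=3$ by the inclusion $\Pol(SO_3)\subset\Pol(SU_2)$. On the fourth it is $\iota$, and on all other factors it is the identity.

\begin{theorem}\label{thm:all}
With the notation above:
\begin{enumerate}
\item $\Pol(\Gauss(\QP))$ is the image of $\Pol(\QP)$ in $\Pol(\Gauss(\QP'))$;
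\item $\QP$ is Gaussian if and only if it has no factor $O_1^+$, $O_2^+$, $O_3^+$ or $U_2^+$, has at most one factor $U_1^+$, and does not have both a factor $U_1^+$ and a factor $Sp_2^+$;
\item $\QP^{00}$ is obtained from $\QP$ by replacing each factor $O_N^+$ with $N\leqslant3$ by $SO_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) On each factor the morphism is an isomorphism modulo $K_3$. This follows from Proposition \ref{prop:small}, together with \eqref{eq:dim} for the inclusion $\Pol(SO_3)\subset\Pol(SU_2)$, which is bijective on $K_1/K_2$ and has $\fr=0$ on both sides. The quotient of a free product by $K_3$ does not change if each factor is first divided by its own ideal $K_3$. So $\Pol(\QP)\to\Pol(\QP')$ is an isomorphism modulo $K_3$, and Lemma \ref{lem:functorial} applies.

(2) If the conditions hold, then $\QP=\QP'$ and the relations (R1) and (R2) are already satisfied in $\Pol(\QP)$. If they fail, $\Pol(\QP)$ contains the Hopf *-algebra of one of $O_1^+$, $O_2^+$, $O_3^+$, $U_2^+$, $\widehat\F_2$ or $\widehat\Z\ast SU_2$. None of these is Gaussian, by Proposition \ref{prop:small} and Theorem \ref{thm:free}. We conclude with Lemma \ref{lem:functorial}.

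(3) By Proposition \ref{prop:small}, the replacement divides $\Pol(\QP)$ by an ideal contained in $K_\infty$. After it, all factors are strongly connected: for $U_2^+$ this is proved in \cite{FFS23}, and the others are Gaussian. It remains to see that a free product of strongly connected quantum groups is strongly connected.

The ideal $K_1$ of a free product is the direct sum of the alternating tensor products of the ideals $K_1$ of the factors. Let $M_n$ be the sum of their subspaces $K_{n_1}\otimes\cdots\otimes K_{n_l}$ with all $n_j\geqslant1$ and $n_1+\cdots+n_l\geqslant n$. Then $M_1=K_1$ and $M_nM_{n'}\subset M_{n+n'}$, so $K_n\subset M_n$. Let $x$ be a component of length $l$ of an element of $K_\infty$. For every $n$ it lies in $M_{ln}$, so its image in $(K_1/K_n)\otimes\cdots\otimes(K_1/K_n)$ is zero. But $x$ belongs to a tensor product of finite-dimensional subspaces, and these meet $K_n$ trivially for large $n$. Hence $x=0$.
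\end{proof}

The Kac parts of the universal quantum groups were computed in \cite{Sol05} and \cite{DFS21}. For an invertible matrix $F$,
\begin{equation*}
\Kac(U_F^+)=U_{n_1}^+\ast\cdots\ast U_{n_p}^+,
\end{equation*}
where the $n_j$ are the multiplicities of the eigenvalues of $F^*F$. If $F\overline F=1$, respectively $F\overline F=-1$, then
\begin{equation*}
\Kac(O_F^+)=U_{n_1}^+\ast\cdots\ast U_{n_p}^+\ast O_{n_0}^+,\qquad\text{respectively}\qquad U_{n_1}^+\ast\cdots\ast U_{n_p}^+\ast Sp_{n_0}^+ .
\end{equation*}
Here $n_1,\ldots,n_p$ are the multiplicities of the eigenvalues of $F^*F$ smaller than $1$, and $n_0$ is the multiplicity of $1$; the last factor is omitted if $n_0=0$.

\begin{corollary}\label{cor:universal}
Let $\QG$ be $U_F^+$, or $O_F^+$ with $F\overline F=\pm1$. Then $\Gauss(\QG)$ and $\QG^{00}$ are given by Theorem \ref{thm:all} applied to $\QP=\Kac(\QG)$. In particular $(U_F^+)^{00}=\Kac(U_F^+)$ for every $F$, while $\Gauss(U_F^+)=\Kac(U_F^+)$ if and only if no $n_j$ equals $2$ and at most one $n_j$ equals $1$.
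\end{corollary}

\begin{proof}
By \eqref{eq:FFS}, the ideal of $\Kac(\QG)$ is contained in $K_\infty$. So $\QG$ and $\Kac(\QG)$ have the same Gaussian part and the same strongly connected component.
\end{proof}

One natural strengthening of Theorem \ref{thm:A} is not reached by our method. Lemma \ref{lem:torus} only concerns $K_2/K_3$, and we have no substitute for it in higher degrees. We therefore leave open the following question: is the strongly connected component of a compact matrix quantum group always generated by $G^0$ and duals of torsion-free nilpotent groups, now of arbitrary class? A positive answer would give $\QG^{00}\subset\RFD(\QG)$.

\end{document}
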